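\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bu}{{\pmb u}}
\newcommand{\bv}{{\pmb v}}
\newcommand{\bw}{{\pmb w}}

\title[Orthogonality via Bessel's inequality]{Orthogonality of invariant measures\\ for weighted shifts, via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

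\begin{abstract}
We give a short, self-contained proof of the theorem of Grivaux, Matheron and Menet on non-orthogonal invariant product measures for two weighted backward shifts. Its first part follows from Bessel's inequality applied to the test function $e^{-|t|}$. Its other two parts, which distinguish continuous densities from densities with jumps, come from one use of the fundamental theorem of calculus. We also supply a necessary condition missing from the original statement, and we recover the general orthogonality criteria of the same authors in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted shifts}
This note is about the way in which two overlapping invariant measures constrain the weights of two backward shifts.

Let $\K$ be $\R$ or $\mathbb C$, let $1\le p<\infty$, and write $\ell_p=\ell_p(\Z_+)$. A bounded sequence $\bw=(w_n)_{n\ge1}$ of non-zero scalars defines an operator $B_\bw$ on $\ell_p$ by $(B_\bw x)_n=w_{n+1}x_{n+1}$. For two such weight sequences $\bu$ and $\bv$, we put
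\[
U_n:=u_1\cdots u_n,\qquad V_n:=v_1\cdots v_n,\qquad \lambda_n:=U_n/V_n,
\]
with $U_0=V_0=1$. Measures are probability measures unless otherwise stated. A \emph{product measure on $\ell_p$} is a product measure on $\K^{\Z_+}$ giving mass $1$ to $\ell_p$. The Borel sets of $\ell_p$ are the Borel subsets of $\K^{\Z_+}$ contained in $\ell_p$, so orthogonality (mutual singularity, written $\perp$) means the same thing in both spaces.

\subsection{Orthogonality}
Grivaux, Matheron and Menet \cite{GMM} asked when a $B_\bu$-invariant measure and a $B_\bv$-invariant measure can fail to be orthogonal. Their principal result on product measures is \cite[Theorem 5.13]{GMM}, which we prove in the following form.

\begin{theorem}\label{main}
Let $\K=\R$ and let $\bu,\bv$ be positive weight sequences. Let $m_\bu=\otimes_{n\ge0}\mu_{\bu,n}$ and $m_\bv=\otimes_{n\ge0}\mu_{\bv,n}$ be product measures on $\ell_p$, invariant under $B_\bu$ and $B_\bv$ respectively, with $\mu_{\bu,0}=\mathtt p(t)\,dt$ and $\mu_{\bv,0}=\mathtt q(t)\,dt$.
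\begin{enumerate}[\rm(1)]
\item If $m_\bu\not\perp m_\bv$, then
\begin{enumerate}[\rm(i)]
\item $\lambda_n$ tends to some $a\in(0,\infty)$, and $\mathtt q(t)=a\mathtt p(at)$ almost everywhere;
\item $\sum_n(1-\lambda_n/a)^2<\infty$.
\end{enumerate}
\end{enumerate}
Suppose now that $\mathtt q(t)=a\mathtt p(at)$ for some $a>0$, and that $f:=\sqrt{\mathtt p}$ is $\mathcal C^1$ outside a finite set, with $tf'(t)\in L_2(\R)$. Consider the condition
\begin{equation}\tag{O}
\mu_{\bu,n}\not\perp\mu_{\bv,n}\quad\text{for every }n\ge0.
\end{equation}
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{1}
\item If $f$ is continuous on $\R\setminus\{0\}$, then $m_\bu\not\perp m_\bv$ if and only if {\rm(O)} holds and $\sum_n(1-\lambda_n/a)^2<\infty$.
\item If $f$ has a jump at some point of $\R\setminus\{0\}$, then $m_\bu\not\perp m_\bv$ if and only if {\rm(O)} holds and $\sum_n|1-\lambda_n/a|<\infty$.
\end{enumerate}
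\end{theorem}

Condition (O) does not appear in \cite{GMM}, but the ``if'' parts of (2) and (3) are false without it (Example \ref{ex}). Since it is necessary for non-orthogonality, nothing that is true in the original statement is lost. It holds automatically when $\mathtt p>0$ almost everywhere. Also, \cite{GMM} says ``discontinuity point'' in (3). This has to mean a jump, because changing $\mathtt p$ at one point does not change the measures.

The proof in \cite{GMM} starts from Kakutani's theorem \cite{Kak}. It bounds $(\lambda_n)$ by a separate orthogonality criterion, identifies the limit through the equality case of the Cauchy--Schwarz inequality, and then studies the regularity of autocorrelation functions in several cases. As observed there, (1ii) and (2) can also be derived from Shepp's theorem on translates of a product measure \cite{Shepp}, once the two marginals are known to be dilates of each other. More recently, Zhao \cite[Theorem 21.2(i)]{Zhao} has shown that two shifts with non-orthogonal non-trivial invariant product measures always have equivalent invariant Gaussian product measures. This gives a condition like (1ii) for arbitrary marginals, but does not address (2) or (3). We have consulted the statement of that theorem and not its proof, and we claim no priority over it.

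Our proof of (1) uses no Hellinger integrals, no Fourier analysis and no a priori bound on $(\lambda_n)$. We compare the means of $e^{-|U_nx_n|}$ under the two measures. One mean is constant and the other is a Laplace transform evaluated at $\lambda_n$, so inverting a monotone function gives both the limit and the rate. For (2) and (3), the single identity \eqref{ftc} replaces the study of autocorrelations.

The tools are classical. Lemma \ref{bessel} is a form of the orthogonal series test used for Riesz products by Brown and Moran \cite{BM} and Peyri\`ere \cite{Pey}. A related argument, credited to Dudley, is applied in \cite[Theorem 6.10]{GMM} to unbounded test functions, at the price of a moment assumption. The effect of a jump on the Hellinger distance is familiar in statistics \cite[Chapter V]{IH}. None of these works is needed to follow the proofs.

\subsection{Organization of the paper}
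Section \ref{test} contains the test for non-orthogonality, and Section \ref{proof} the proof of Theorem \ref{main}. Section \ref{add}, which is not used in that proof, treats arbitrary marginals and the general criteria of \cite{GMM}. We end with a question.

\section{A general test for non-orthogonality}\label{test}

We use non-orthogonality through the following standard observation.

\begin{fact}\label{minorant}
If $P\not\perp Q$, there are a probability measure $\rho$ and a constant $C$ such that $\rho\le CP$ and $\rho\le CQ$.
\end{fact}

\begin{proof}
The minimum of the densities of $P$ and $Q$ with respect to $P+Q$ has positive integral. Normalize it.
\end{proof}

In the rest of this section, $P=\otimes_{n\ge0}P_n$ and $Q=\otimes_{n\ge0}Q_n$ are product measures on $\K^{\Z_+}$.

\begin{lemma}\label{bessel}
Assume that $P\not\perp Q$. If $\varphi_n:\K\to\R$ are Borel functions with $\int\varphi_n^2\,dP_n\le1$ and $\int\varphi_n^2\,dQ_n\le1$, then
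\[
\sum_{n\ge0}\Bigl(\int\varphi_n\,dP_n-\int\varphi_n\,dQ_n\Bigr)^2<\infty .
\]
\end{lemma}

\begin{proof}
Take $\rho$ from Fact \ref{minorant}, so that $\rho=hP$ with $h$ bounded. By independence, the functions $x\mapsto\varphi_n(x_n)-\int\varphi_n\,dP_n$ are orthogonal in $L_2(P)$, and their norms are at most $1$. By Bessel's inequality, their inner products with $h$, namely
\[
\int\varphi_n(x_n)\,d\rho(x)-\int\varphi_n\,dP_n,
\]
form a square-summable sequence. The same holds with $Q$ in place of $P$. Subtract the two sequences.
\end{proof}

This lemma is all we need for part (1) of Theorem \ref{main}. For (2) and (3) we also use Kakutani's criterion \cite{Kak}, in the version that does not assume equivalent marginals (see \cite[Theorem 6.13]{GMM}). We include a short proof. From now on, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(\R)$.

\begin{corollary}\label{kak}
Let $\K=\R$, $P_n=f_n^2\,dt$ and $Q_n=g_n^2\,dt$, with $f_n,g_n\ge0$. Then $P\not\perp Q$ if and only if $P_n\not\perp Q_n$ for all $n$ and $\sum_n\|f_n-g_n\|_2^2<\infty$.
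\end{corollary}

\begin{proof}
Put $d_n:=\|f_n-g_n\|_2$. If $P\not\perp Q$, then clearly $P_n\not\perp Q_n$ for all $n$. The functions
\[
\varphi_n:=\frac{f_n-g_n}{d_n(f_n+g_n)}\qquad(\text{with }0/0=0)
\]
are admissible in Lemma \ref{bessel}, and $\int\varphi_n\,(f_n^2-g_n^2)\,dt=d_n$. So $\sum d_n^2<\infty$.

Conversely, the numbers $\langle f_n,g_n\rangle=1-d_n^2/2$ are positive, and their product $\delta$ is positive since $\sum d_n^2<\infty$. Let $A$ be a Borel set depending only on $x_0,\dots,x_N$. Put $F:=f_0\otimes\dots\otimes f_N$ and $G:=g_0\otimes\dots\otimes g_N$. Integrating over $\R^{N+1}$ and using the Cauchy--Schwarz inequality,
\[
\delta\le\int_AFG+\int_{A^c}FG\le P(A)^{1/2}+Q(A^c)^{1/2}.
\]
Every Borel set can be approximated in $(P+Q)$-measure by such sets. Hence $P(A)^{1/2}+Q(A^c)^{1/2}\ge\delta$ for every Borel set $A$, and $P\not\perp Q$.
\end{proof}

\section{Invariant product measures}\label{proof}

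\subsection{A change of coordinates}\label{coord}
Let $\xi$ and $\eta$ be random variables with laws $\mu_{\bu,0}$ and $\mu_{\bv,0}$. Since $(B_\bu^nx)_0=U_nx_n$, invariance shows that $U_nx_n$ is distributed as $\xi$ under $m_\bu$. Likewise, $V_nx_n$ is distributed as $\eta$ under $m_\bv$. So the homeomorphism $x\mapsto(U_nx_n)_{n\ge0}$ of $\K^{\Z_+}$ carries $m_\bu$ and $m_\bv$ to the product measures $P$ and $Q$ with marginals
\[
P_n=\operatorname{law}(\xi),\qquad Q_n=\operatorname{law}(\lambda_n\eta).
\]
It preserves orthogonality, both of the products and of each pair of marginals. Thus, if $m_\bu\not\perp m_\bv$, Lemma \ref{bessel} gives
\begin{equation}\label{key}
\sum_{n\ge0}\bigl(\E\varphi(\lambda_n\eta)-\E\varphi(\xi)\bigr)^2<\infty
\quad\text{for every bounded Borel }\varphi:\K\to\R .
\end{equation}

\subsection{Arbitrary densities}\label{arb}

\begin{proof}[Proof of {\rm(1)} in Theorem \ref{main}]
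For $s>0$, let $L(s):=\E e^{-s|\eta|}$. As $\eta\ne0$ almost surely, $L$ is a $\mathcal C^1$ diffeomorphism of $(0,\infty)$ onto $(0,1)$, with $L'(s)=-\E\bigl(|\eta|e^{-s|\eta|}\bigr)<0$. As $\xi\neq0$ almost surely, there is a unique $a>0$ with
\begin{equation}\label{defa}
L(a)=\E e^{-|\xi|}.
\end{equation}
For $\varphi(t)=e^{-|t|}$, \eqref{key} reads $\sum_n(L(\lambda_n)-L(a))^2<\infty$. Since $L^{-1}$ is Lipschitz near $L(a)$, we get $\lambda_n\to a$ and $\sum_n(\lambda_n-a)^2<\infty$.

For any bounded continuous $\varphi$, \eqref{key} and dominated convergence now give $\E\varphi(\xi)=\lim_n\E\varphi(\lambda_n\eta)=\E\varphi(a\eta)$. So $\xi$ and $a\eta$ have the same law, that is, $\mathtt q(t)=a\mathtt p(at)$ almost everywhere.
\end{proof}

\subsection{Piecewise smooth densities}
The dilations $D_sf(t):=e^{s/2}f(e^st)$, $s\in\R$, form a unitary group on $L_2(\R)$. Both remaining parts of the theorem rest on the next lemma.

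\begin{lemma}\label{jump}
Let $f\in L_2(\R)$ be real-valued and $\mathcal C^1$ outside a finite set, with $tf'(t)\in L_2(\R)$. Let $t_1,\dots,t_k$ be the non-zero points of this set, and put $J:=\sum_j|t_j|\bigl(f(t_j^+)-f(t_j^-)\bigr)^2$. Then
\[
\|D_\alpha f-f\|_2=\sqrt{J|\alpha|}+O(|\alpha|)\qquad\text{as }\alpha\to0 .
\]
\end{lemma}

\begin{proof}
The one-sided limits exist because $f'$ is integrable near each $t_j$. By unitarity $\|D_{-\alpha}f-f\|_2=\|D_\alpha f-f\|_2$, so we may take $\alpha>0$. Put $g(t):=\frac12f(t)+tf'(t)$, a function in $L_2(\R)$. Let $c_j:=\operatorname{sgn}(t_j)\bigl(f(t_j^+)-f(t_j^-)\bigr)$, and let $I_j$ be the open interval with endpoints $e^{-\alpha}t_j$ and $t_j$.

Fix $t\ne0$. The function $s\mapsto D_sf(t)$ has derivative $D_sg(t)$, except where $e^st=t_j$ for some $j$. At such a point it jumps by $c_j\sqrt{t_j/t}$, and the point lies in $(0,\alpha)$ exactly when $t\in I_j$. Therefore, for all but finitely many $t$,
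\begin{equation}\label{ftc}
D_\alpha f(t)-f(t)=\int_0^\alpha D_sg(t)\,ds+\sum_{j=1}^kc_j\sqrt{t_j/t}\;\mathbf 1_{I_j}(t).
\end{equation}
By Minkowski's inequality, the integral has $L_2$-norm at most $\alpha\|g\|_2$. For small $\alpha$ the intervals $I_j$ are disjoint, and $\int_{I_j}(t_j/t)\,dt=|t_j|\alpha$. So the sum has $L_2$-norm exactly $\sqrt{J\alpha}$.
\end{proof}

\begin{proof}[Proof of {\rm(2)} and {\rm(3)} in Theorem \ref{main}]
By assumption $\xi$ and $a\eta$ have the same law, so $a$ is the number defined by \eqref{defa}. Hence $m_\bu\not\perp m_\bv$ forces $\lambda_n\to a$, by the proof of (1). So does the convergence of either series in the statement. We may therefore assume that $\alpha_n:=\log(a/\lambda_n)$ tends to $0$, and then $|\alpha_n|\sim|1-\lambda_n/a|$.

The densities of $P_n$ and $Q_n$ are $f^2$ and $(D_{\alpha_n}f)^2$. By Corollary \ref{kak},
\[
m_\bu\not\perp m_\bv\iff\text{(O) holds and }\sum_n\|D_{\alpha_n}f-f\|_2^2<\infty .
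\]
In case (2), $J=0$ and the terms of this series are $O(\alpha_n^2)$ by Lemma \ref{jump}. This gives the ``if'' part, and (1ii) gives the rest. In case (3), $J>0$ and the terms are $(J+o(1))|\alpha_n|$, which gives both implications.
\end{proof}

\begin{example}\label{ex}
Condition (O) cannot be omitted. Let $u_n=2$ for all $n$, and let $v_1=1$, $v_2=4$ and $v_n=2$ for $n\ge3$. Then $\lambda_1=2$ and $\lambda_n=1$ for $n\ne1$, so both series converge with $a=1$. Let $\mathtt p=\mathtt q$ be supported in $[1,2]$, and let $m_\bu$, $m_\bv$ be the laws of $(\xi_n/U_n)_{n\geq0}$ and $(\xi_n/V_n)_{n\geq0}$, where the $\xi_n$ are independent with density $\mathtt p$. These are invariant product measures on $\ell_p$. They are orthogonal, since $x_1\in(\frac12,1)$ almost surely under $m_\bu$, while $x_1\in(1,2)$ almost surely under $m_\bv$. Taking $\sqrt{\mathtt p}$ smooth puts us in case (2), and taking $\mathtt p=\mathbf 1_{[1,2]}$ puts us in case (3).
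\end{example}

\begin{remark}
If $\lambda_n\to a$, then $\langle f,D_{\alpha_n}f\rangle\to1$. So once the series converges, (O) can fail for only finitely many $n$.
\end{remark}

\section{Additional facts}\label{add}

\subsection{Arbitrary marginals}
The argument of Section \ref{arb} hardly uses the densities. It gives the following statement, whose first conclusion is also a consequence of \cite[Theorem 21.2(i)]{Zhao}. Compare \cite[Theorem 6.11 and Proposition 5.22(a)]{GMM}.

\begin{proposition}
Let $\bu,\bv$ be real or complex weight sequences, and let $m_\bu,m_\bv\ne\delta_0$ be non-orthogonal product measures, invariant under $B_\bu$ and $B_\bv$ respectively. Then $\sum_n(|\lambda_n|-a)^2<\infty$ for some $a>0$. If $\mu_{\bu,0}$ has a non-zero atom, then $|\lambda_n|=a$ for all large $n$.
\end{proposition}

\begin{proof}
By \eqref{key} with $\varphi=\mathbf 1_{\{0\}}$, we have $\Pb(\xi=0)=\Pb(\eta=0)=:c$, and $c<1$ by non-triviality. Now $L$ is a diffeomorphism of $(0,\infty)$ onto $(c,1)$, and this interval contains $\E e^{-|\xi|}$. The first claim follows as before, with $|\lambda_n|$ in place of $\lambda_n$.

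Suppose that $\varepsilon:=\Pb(|\xi|=r)>0$ for some $r>0$. By \eqref{key}, $\Pb(|\eta|=r/|\lambda_n|)\to\varepsilon$. Only finitely many atoms of $|\eta|$ have mass above $\varepsilon/2$, so the convergent sequence $(|\lambda_n|)$ is eventually constant.
\end{proof}

\subsection{Arbitrary invariant measures}
Fact \ref{minorant} also shortens the two orthogonality criteria \cite[Theorems 3.2 and 3.10]{GMM}. We state them in contrapositive form.

\begin{proposition}
Let $T_1,T_2$ be continuous self-maps of a Polish space $X$, with non-orthogonal invariant measures $m_1,m_2$ that vanish on a Borel set $\Lambda$.
\begin{enumerate}[\rm(a)]
\item There is a compact set $K\subseteq X\setminus\Lambda$ such that $\varlimsup_{n\in I}\bigl(T_1^{-n}(K)\cap T_2^{-n}(K)\bigr)\ne\emptyset$ for every infinite set $I\subseteq\mathbb N$.
\item If $X=\ell_p$, $T_1=B_\bu$, $T_2=B_\bv$ and $\Lambda=\{0\}$, then for some $N$,
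\[
\inf_n\max_{0\le d\le N}|\lambda_{n+d}|>0\qquad\text{and}\qquad\sup_n\min_{0\le d\le N}|\lambda_{n+d}|<\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\rho\le Cm_1,Cm_2$ from Fact \ref{minorant}. By regularity, choose a compact set $K\subseteq X\setminus\Lambda$ with $m_i(X\setminus K)\le1/(4C)$ for $i=1,2$. Invariance gives $\rho(X\setminus T_i^{-n}(K))\le1/4$, so $\rho\bigl(T_1^{-n}(K)\cap T_2^{-n}(K)\bigr)\ge1/2$ for all $n$. The upper limit along any infinite set therefore has $\rho$-measure at least $1/2$.

(b) By compactness, there are $N$ and $\gamma,M>0$ such that $\gamma\le\max_{d\le N}|z_d|\le M$ on $K$. For each $n$, pick $x$ with $B_\bu^nx\in K$ and $B_\bv^nx\in K$. Since $(B_\bu^nx)_d=(\lambda_{n+d}/\lambda_d)(B_\bv^nx)_d$, we get $\max_{d\le N}|\lambda_{n+d}/\lambda_d|\ge\gamma/M$. This gives the first inequality. Exchanging $\bu$ and $\bv$ gives the second.
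\end{proof}

\section{A question}

The proof of Lemma \ref{bessel} uses only pairwise independence of the coordinates. Hence part (1) of Theorem \ref{main} holds for all invariant measures with pairwise independent coordinates and absolutely continuous marginals. We do not know what replaces (1ii) when independence is only asymptotic.

\begin{question}
For which sequences $(\lambda_n)$ do $B_\bu$ and $B_\bv$ admit non-orthogonal invariant measures that are strongly mixing and are not Dirac masses?
\end{question}

\begin{thebibliography}{9}

\bibitem{BM} G. Brown and W. Moran, \emph{On orthogonality of Riesz products}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 173--181.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Orthogonality of invariant measures for weighted shifts}, arXiv:2312.13920 (2023).

\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}, Springer, 1981.

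\bibitem{Kak} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{Pey} J. Peyri\`ere, \emph{\'Etude de quelques propri\'et\'es des produits de Riesz}, Ann. Inst. Fourier \textbf{25} (1975), no.~2, 127--169.

\bibitem{Shepp} L. A. Shepp, \emph{Distinguishing a sequence of random variables from a translate of itself}, Ann. Math. Statist. \textbf{36} (1965), 1107--1112.

\bibitem{Zhao} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292 (2026).

\end{thebibliography}

\end{document}
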